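\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{Main}{Main Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\J}{\mathcal J}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}

\begin{document}
\title{A short proof of the boundedness\\ of Fano log-threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, with an explicit bound on the degree, of Borisov's
theorem that $\Q$-factorial log-terminal Fano threefolds of Picard number one
and given index form a bounded family.
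\end{abstract}

\section{Introduction}

We begin with the terminology, the theorem and the proofs of it that are
already known. The ground field is $\mathbb C$.

\begin{Definition}
Let $X$ be a normal variety with $K_X$ $\Q$-Cartier. Its \emph{index} is the
least $n\ge1$ for which $nK_X$ is Cartier. It is \emph{log-terminal} if all
discrepancies on a log resolution exceed $-1$.
\end{Definition}

\begin{Definition}
Following \cite{Bo1}, a \emph{Fano log-threefold} is a projective,
$\Q$-factorial, log-terminal threefold $X$ with $\rho(X)=1$ and $-K_X$ ample.
\end{Definition}

\begin{Main}
Every Fano log-threefold $X$ of index $n$ satisfies
$$(-K_X)^3<(36n)^6.$$
The Fano log-threefolds of index $n$ belong to finitely many families.
\end{Main}

The second assertion is the theorem of \cite{Bo1}. All the proofs listed
below go through a bound on the degree $(-K_X)^3$.

1) Borisov \cite{Bo1} uses rationally connected fibrations, the
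three-dimensional minimal model program, gluing of rational curves and
Noetherian induction. In \cite{Bo2} he removes the assumptions of
$\Q$-factoriality and $\rho=1$.

2) McKernan's preprint \cite{Mc} treats all dimensions. It builds a covering
family of log canonical centres, makes the family birational, and then cuts
the centres down. Lai \cite{Lai} combines this method with a relative minimal
model program to bound the degree of Fano log-threefolds in terms of
discrepancies.

3) Boundedness for given index in any dimension follows from the ACC theorems
of Hacon, McKernan and Xu \cite{HMX}. It also follows from Birkar's proof of
the Borisov--Alexeev--Borisov conjecture \cite{Bi1,Bi2}.

4) The shortest argument for threefolds that we know is in Birkar's note
\cite{Bi3}. It rests on the adjunction theory for families of non-klt centres
of \cite{HMX,Bi1}, on a minimal model program on the centre, and on Jiang's
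bound for the coefficients of anticanonical divisors on singular del Pezzo
surfaces \cite{Ji}.

5) Jiang and Zou \cite{JZ} prove the bound $3200/\epsilon^4$ for
$\epsilon$-klt Fano threefolds, $0<\epsilon<1/3$. They use Mori fibre spaces,
the degree bound for terminal Fano threefolds, and a detailed estimate of log
canonical thresholds on surfaces. The recent preprint \cite{BDY} gives the
optimal exponent in every dimension, with \cite{Bi2} as an input.

These later results are more general than the Main Theorem, and the bound of
\cite{JZ} is better than ours. What is new here is the proof. Our degree bound
uses two substantial theorems, the Miyaoka--Mori theorem and
Kawamata--Viehweg--Nadel vanishing, both of which are already inputs of
\cite{Bo1}. It uses no minimal model program, no families of log canonical
centres or adjunction to them, no gluing of curves, and no boundedness theorem
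for surfaces.

Call a prime divisor \emph{steep} at a point if its multiplicity there is more
than $36n$ times its degree, where $-K_X$ has degree $1$. One application of
Nadel vanishing shows that at most one prime divisor is steep at a general
point. If there is one at a very general point, it moves in a pencil, and so
its degree cannot be too small. A count of Taylor coefficients finishes the
proof.

\begin{Remark}
Several ideas are borrowed. Comparing very singular divisors with a covering
family of curves of small degree goes back to Nadel \cite{Na} and Campana
\cite{Ca}. Section~4 is a form of the Koll\'ar--Shokurov connectedness
argument, which McKernan \cite{Mc} and Lai \cite{Lai} apply on the total space
of a family of centres; these are the closest earlier works. We apply it to
the Miyaoka--Mori family instead, and a trace makes it unnecessary for the
family to be birational. Lemma~\ref{diff} is the simplest case of the
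differentiation argument of \cite{EKL}. Using the index along the base curve
of a pencil, as in Lemma~\ref{pencil}, is an idea of \cite[\S4]{Bo1}. That a
single prime divisor accounts for all multiplicity beyond the movable
threshold when $\rho=1$ is familiar from K-stability, see \cite{AZ}. The count
in Section~6 is an elementary version of the comparison between volume and
successive minima in \cite{AI}.
\end{Remark}

\section{Quoted results and first lemmas}

From now on $X$ is a Fano log-threefold of index $n$, and
$$L=-K_X,\qquad V=L^3,\qquad \eta=36n.$$
For large $k$ divisible by $n$ we have $h^0(kL)=Vk^3/6+O(k^2)$. We use the
basic properties of log-terminal singularities from \cite{KM}, and the
following results.

\medskip
(A) (\cite[Theorem 5]{MM}, \cite[II.5.8]{Ko2}.) Let $W$ be a normal projective
variety, $H$ an ample divisor, and $C$ a complete curve in the smooth locus of
$W$ with $K_W\cdot C<0$. Then every point of $C$ lies on a rational curve of
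$H$-degree at most $2\dim W\,(H\cdot C)/(-K_W\cdot C)$.

\medskip
(B) (\cite[9.3.2, 9.5.13, 9.4.8, 9.2.26]{La}.) Let $\Theta$ be an effective
$\Q$-divisor on a smooth projective threefold $Y$, with multiplier ideal
$\J(\Theta)$.
\begin{itemize}
\item[(B1)] $\J(\Theta)$ is nontrivial at $p$ if $\mult_p\Theta\ge3$, and
trivial at $p$ if $\mult_p\Theta<1$.
\item[(B2)] If $R$ is an integral divisor and $R-K_Y-\Theta$ is nef and big,
then $H^1(Y,\OO_Y(R)\otimes\J(\Theta))=0$.
\item[(B3)] If $0<c<1$ is rational and $D$ is a general member of a linear
system, then $\J(\Theta+cD)\supset\J(\Theta+cD')$ for every member $D'$.
(On a log resolution of $\Theta$ and the system, the free part of $cD$
disappears on rounding down, while $D'$ contains the fixed part.)
\end{itemize}

(C) (\cite[Theorem 1.1]{Ko1}.) There is an absolute constant $b$ such that
$|bH|$ is free whenever $H$ is an ample Cartier divisor on a log-terminal
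projective threefold $W$ with $H-K_W$ ample.

\begin{Lemma}\label{red}
The first assertion of the Main Theorem implies the second.
\end{Lemma}
\begin{proof}
By (C), $A=bnL$ is free and ample. By Kawamata--Viehweg vanishing,
$H^i(X,jA)=0$ for $i>0$ and $j\ge0$. So $3A$ is $0$-regular with respect to
$A$, and $4A$ is very ample \cite[1.8.22]{La}. It embeds $X$ with degree
$d=(4bn)^3V$ in a projective space of dimension at most $d+2$. Subvarieties of
bounded degree in a fixed projective space form finitely many families.
\end{proof}

\begin{Lemma}\label{cl}
The class group $\Cl(X)$ is countable. Every Weil divisor $D$ is
$\Q$-linearly equivalent to a rational multiple of $L$.
\end{Lemma}
\begin{proof}
Let $X'\to X$ be a resolution. Log-terminal singularities are rational, so
$H^1(\OO_{X'})=H^1(\OO_X)=0$, and $\Pic(X')$ embeds in $H^2(X',\mathbb Z)$.
Hence $\Pic(X')$ is countable and its numerically trivial elements are
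torsion. Since it surjects onto $\Cl(X)$, and $X$ is $\Q$-factorial with
$\rho(X)=1$, both claims follow.
\end{proof}

We define $\deg D$ by $D\sim_\Q(\deg D)L$. It is positive if $D$ is effective
and nonzero.

\section{Covering family and the three cases}

A general complete intersection curve misses the singular locus of $X$. By
(A), a general point of $X$ therefore lies on a rational curve of $L$-degree
at most $6$. The nonconstant morphisms $\PP^1\to X$ of $L$-degree at most $6$
form a scheme of finite type. So there is a smooth variety $Z$ of such
morphisms for which $Z\times\PP^1\to X$ is dominant. At a general point the
differential of this map is surjective and nonzero along $\PP^1$. Thus we may
cut $Z$ down to a smooth surface and keep the map dominant.

Compactifying and resolving, we get a smooth projective threefold $Y$, which
contains $Z\times\PP^1$ as an open subset, and a generically finite surjective
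morphism $e:Y\to X$. The curves $F_z=\{z\}\times\PP^1$ are complete and
pairwise disjoint, and
$$e^*L\cdot F_z\le6.$$
Let $K_X$ be the divisor of a rational $3$-form and $K_Y$ the divisor of its
pullback. Put
$$B=e^*K_X-K_Y,\qquad R=-\lfloor B\rfloor.$$
Since $nB$ is integral, the fractional part $\{B\}$ has coefficients at most
$1-1/n$. The singular locus of $\Supp B$ has dimension at most $1$, so it does
not dominate $Z$. After shrinking $Z$ we may therefore assume that
\begin{itemize}
\item[(i)] $\mult_p\{B\}\le1-1/n$ for all $p\in Z\times\PP^1$;
\item[(ii)] every $F_z$ meets the open set on which $e$ is \'etale.
\end{itemize}
Fix a nonempty smooth open set $X_0\subset X$ over which $e$ is finite and
\'etale, with $e^{-1}(X_0)\subset Z\times\PP^1$. Note that $B$ and $R$ are
zero on $e^{-1}(X_0)$.

\begin{Lemma}\label{trace}
The divisor $R$ is effective. For every rational function
$g\in H^0(Y,\OO_Y(R))$, the sum $\sum_{p\in e^{-1}(x)}g(p)$ is independent of
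$x\in X_0$.
\end{Lemma}
\begin{proof}
As $X$ is log-terminal, the coefficients of $B$ are less than $1$ (apply
\cite[5.20]{KM} to the Stein factorization of $e$). So $R\ge0$.

The sum is the value at $x$ of the trace $\Tr g\in\mathbb C(X)$. Let
$P\subset X$ be a prime divisor, with local equation $t$ at its generic point.
A prime divisor of $Y$ that dominates $P$ with ramification index $r$ has
coefficient $r-1$ in $R$. Hence $tg$ vanishes on every such divisor, and
$t\Tr g=\Tr(tg)$ vanishes on $P$. So $\Tr g$ has no poles on the normal
projective variety $X$, and it is constant.
\end{proof}

\begin{Definition}
A prime divisor $S\subset X$ is \emph{steep} at $x\in X_0$ if
$\mult_xS>\eta\deg S$.
\end{Definition}

Multiplicity and degree are additive. So for an effective divisor $D$,
\begin{equation}\label{flat}
\mult_xD\le\eta\deg D\quad\text{if no component of $D$ is steep at $x$.}
\end{equation}
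At a point $x\in X_0$ there are three cases.

\medskip
(0) No prime divisor is steep at $x$.

(1) Exactly one prime divisor is steep at $x$.

(2) At least two prime divisors are steep at $x$.

\medskip
In case (0), a section of $kL$ is determined by its Taylor polynomial of
degree $\eta k$ at $x$, by (\ref{flat}). Then $h^0(kL)\le\binom{\eta k+3}3$,
and $V\le\eta^3$. In Section~4 we show that case (2) does not occur at a
general point. Case (1) is treated in Section~6.

\section{Exclusion of case (2)}

\begin{Proposition}\label{two}
The points of $X_0$ at which case {\rm(2)} occurs are contained in a curve.
\end{Proposition}
\begin{proof}
Let $x$ be such a point, and let $F$ be one of the curves $F_z$ that meet
$e^{-1}(x)$. We show that any other such point $y$ lies on $e(F)$.

Let $S_1\ne S_2$ be steep at $x$, and let $S_1'\ne S_2'$ be steep at $y$. By
Lemma~\ref{cl}, for some $k$ divisible by $n$ there are multiples $D_i$ of
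$S_i$ and $D_j'$ of $S_j'$ in $|kL|$. Let $\Lambda\subset|2kL|$ be spanned by
the four divisors $D_i+D_j'$. Its base locus
$$\Sigma=(S_1\cap S_2)\cup(S_1'\cap S_2')$$
has dimension at most $1$. All its members have multiplicity at least
$\eta k+1$ at both $x$ and $y$. Take a general $D\in\Lambda$ and put
$$c=\frac3{\eta k+1},\qquad\Theta=\{B\}+c\,e^*D.$$
Since $\eta=36n$, we have $12kc<1/n$. Let $N\subset Y$ be the subscheme
defined by $\J(\Theta)$. By (B1), it contains $e^{-1}(x)$ and $e^{-1}(y)$.

\emph{We claim that $N$ meets only finitely many of the curves $F_z$.} The
part of $e^{-1}(\Sigma)$ where $e$ is \'etale has dimension at most $1$. So by
(ii) only finitely many $F_z$ are mapped into $\Sigma$. For any other $z$,
choose $D_z\in\Lambda$ such that $e^*D_z$ does not contain $F_z$. For every
$p\in F_z$ we then have $\mult_pe^*D_z\le e^*D_z\cdot F_z\le12k$. By (i),
$$\mult_p\bigl(\{B\}+c\,e^*D_z\bigr)\le1-\frac1n+12kc<1.$$
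By (B1) and (B3), $\J(\Theta)$ is trivial at $p$. This proves the claim.

Since $Z\times\PP^1$ is open in $Y$ and each $F_z$ is closed, the claim shows
that $N\cap F$ is open and closed in $N$. The constant function $1$ is a
section of $\OO_Y(R)$, because $R\ge0$. So $\OO_N(R)$ has a section which
equals $1$ on this open and closed part and $0$ on the rest of $N$. The divisor
$$R-K_Y-\Theta=e^*(L-cD)\equiv(1-2kc)\,e^*L$$
is nef and big. By (B2), our section lifts to some $g\in H^0(Y,\OO_Y(R))$.
Lemma~\ref{trace} now gives
$$\#\bigl(F\cap e^{-1}(y)\bigr)=\sum_{p\in e^{-1}(y)}g(p)
=\sum_{p\in e^{-1}(x)}g(p)=\#\bigl(F\cap e^{-1}(x)\bigr)>0.$$
Hence $y\in e(F)$.
\end{proof}

\section{Two lemmas on moving divisors}

A point is \emph{very general} if it avoids a certain countable union of
proper closed subsets.

\begin{Lemma}[differentiation]\label{diff}
Let $x\in X_0$ be very general. If $S$ is an effective Weil divisor with
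$\mult_xS=m\ge1$, then there is an effective divisor $S'\sim S$ with
$\mult_xS'=m-1$.
\end{Lemma}
\begin{proof}
For a class $A\in\Cl(X)$, an integer $m\ge1$ and a point $t\in X_0$, let
$W_t\subset H^0(X,\OO_X(A))$ be the space of sections of order at least $m$ at
$t$. It is the kernel of the map to $(m-1)$-jets at $t$. So the spaces $W_t$
form a vector bundle over a dense open subset of $X_0$. By Lemma~\ref{cl}
there are only countably many pairs $(A,m)$, and we take $x$ in all these open
sets.

The section defining $S$ then extends to a holomorphic family $f_t\in W_t$,
for $t$ near $x$. In local coordinates $u$ centred at $x$, and a local
trivialization,
$$f_t(u)=\sum_{|\alpha|\ge m}c_\alpha(t)(u-t)^\alpha.$$
Let $\sigma$ be the initial form of $f_0$. It has degree $m$, and
$\partial\sigma/\partial u_i\ne0$ for some $i$. The derivative
$\partial f_t/\partial t_i$ at $t=0$ again lies in $H^0(X,\OO_X(S))$. Its
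initial form is $-\partial\sigma/\partial u_i$, of degree $m-1$.
\end{proof}

\begin{Lemma}[pencils]\label{pencil}
Let $S$ be a prime divisor of degree $s$, and suppose that $S\sim S'$ for some
effective $S'\ne S$. Then $s^2V\ge1/(2n^2)$.
\end{Lemma}
\begin{proof}
The divisor $S'$ does not contain $S$, since $S'-S$ is nonzero of degree zero.
So $S$ and $S'$ span a pencil without fixed components. As $S'$ is ample, the
base locus $S\cap S'$ contains a curve $\Gamma$, and $L\cdot\Gamma\ge1/n$.

Take $k$ such that $kL$ is Cartier and very ample, and a general $T\in|kL|$.
The surface $T$ is log-terminal \cite[5.17]{KM}, and $nK_T=n(K_X+T)|_T$ is
Cartier. Our pencil cuts out on $T$ a pencil without fixed components, having
at least $T\cdot\Gamma\ge k/n$ distinct base points. Its general member $C$
satisfies $C^2=S^2\cdot T=ks^2V$.

Let $\mu:T'\to T$ be the minimal resolution, followed by one blow-up at each
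base point that is smooth on $T$. Every $\mu$-exceptional curve $E$ satisfies
$-E^2\le2n$. This is clear over the smooth points. Over a singular point it is
the usual computation (cf.\ \cite[Lemma 1.2]{AM}): there
$\mu^*K_T=K_{T'}+\sum b_iE_i$ with $0\le b_i\le1-1/n$, so
$$-2\le(K_{T'}+E_i)\cdot E_i\le(1-b_i)E_i^2\le E_i^2/n.$$

Write $\mu^*C=M+G$, where $M$ is the strict transform and $G\ge0$ is
exceptional. The divisor $M$ moves without fixed components, so it is nef.
Over each base point $p$ choose an exceptional curve $E_p$ with
$M\cdot E_p\ge1$, and let $g_p$ be its coefficient in $G$. Then
$$0=(M+G)\cdot E_p\ge1+g_pE_p^2,$$
whence $g_p\ge1/(2n)$. Therefore
$$ks^2V=C^2=M^2+G\cdot M\ge\sum_pg_p\ge\frac kn\cdot\frac1{2n}.$$
Dividing by $k$ gives the lemma.
\end{proof}

\section{Treatment of case (1)}

\begin{Proposition}\label{one}
If case {\rm(1)} occurs at a very general point $x\in X_0$, then
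$V\le72n^2\eta^4$.
\end{Proposition}
\begin{proof}
Let $S$ be the steep divisor, and put $s=\deg S$ and $m=\mult_xS\ge1$.
Lemma~\ref{diff} gives $S'\sim S$ of multiplicity $m-1$ at $x$. It cannot
contain $S$, so (\ref{flat}) applies to it. Together with Lemma~\ref{pencil}
this yields
\begin{equation}\label{ms}
m\le\eta s+1,\qquad 1/s^2\le2n^2V.
\end{equation}

We now count the sections of $kL$, for $k$ divisible by $n$. The initial forms
at $x$ of the sections of order exactly $j$, together with zero, make up a
space $I_j$ of forms of degree $j$ in three variables. We have
$h^0(kL)=\sum_j\dim I_j$.

Write the divisor of a section of order $j$ as $aS+D$, where $D$ does not
contain $S$. Then $\deg D=k-as\ge0$, and (\ref{flat}) gives
\begin{equation}\label{rest}
j-am=\mult_xD\le\eta(k-as).
\end{equation}
This has two consequences. First, by (\ref{ms}),
$$j\le\eta k+a\le(\eta+1/s)k.$$
Second, fix $j$, and let $a$ be the least value that occurs for sections of
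order $j$. Let $\sigma$ be the initial form of a local equation of $S$. Every
element of $I_j$ is $\sigma^a$ times a form of degree $j-am$, and
$j-am\le\eta k$ by (\ref{rest}). So $\dim I_j\le\binom{\eta k+2}2$.

It follows that
$$h^0(kL)\le\bigl((\eta+1/s)k+1\bigr)\binom{\eta k+2}2.$$
Letting $k\to\infty$ we obtain $V\le3\eta^2(\eta+1/s)$. If $1/s\le\eta$, then
$V\le6\eta^3$. Otherwise $V\le6\eta^2/s$, and (\ref{ms}) gives
$$V^2\le36\eta^4/s^2\le72n^2\eta^4V.$$
In both cases $V\le72n^2\eta^4$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Choose a very general $x\in X_0$. By Proposition~\ref{two}, it falls under
case (0) or case (1). In case (0) we saw that $V\le\eta^3$, and in case (1)
Proposition~\ref{one} gives $V\le72n^2\eta^4$. Both numbers are less than
$\eta^6=(36n)^6$. Boundedness follows by Lemma~\ref{red}.
\end{proof}

\end{document}
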